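\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\FMod}{FMod}
\DeclareMathOperator{\med}{med}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\Cadm}{\mathscr C_{\mathrm{adm}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\CH}{\mathscr C(\overline{\mathcal H_\phi})}
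\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bS}{\overline S}

\title[Thickness of admissible curve graphs]{Thickness of admissible curve graphs and a trichotomy for the boundary of marked strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calderon and Russell proved that the admissible curve graph of a framed surface of genus at least 3 is hierarchically hyperbolic and not Gromov hyperbolic. We prove that it is thick of order exactly 2, so it is not even relatively hyperbolic. We also classify their graph for the boundary of a marked non-hyperelliptic stratum. It is thick of order exactly 2 when there is one zero, relatively hyperbolic when there are two, and Gromov hyperbolic when there are three or more. The last case corrects their assertion that this graph is never hyperbolic. Finally, we answer one of their questions by showing that the monodromy groups of these strata are at least exponentially distorted in genus at least 5.
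\end{abstract}

\maketitle

\section{Introduction}

An abelian differential has a horizontal direction away from its zeros, so it induces a framing $\phi$ of the surface $S$ punctured at those zeros. Calderon and Salter \cite{CS} showed that in genus at least 5, the monodromy group of a non-hyperelliptic stratum component is the whole stabilizer $\FMod(S,\phi)$ of this framing in the mapping class group $\Mod(S)$.

Much of the coarse geometry of $\Mod(S)$ rests on the hyperbolicity of the curve graph \cite{MM1,MM2}. Calderon and Russell \cite{CR} studied two framed analogues of that graph and proved that both are hierarchically hyperbolic. This leaves a wide range of possibilities. Such a space can be hyperbolic, or relatively hyperbolic, or \emph{thick} in the sense of Behrstock, Dru\c tu and Mosher \cite{BDM}. Thickness rules out relative hyperbolicity, and its \emph{order} is a further quasi-isometry invariant.

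\begin{question}\label{q}
Which of these behaviors do the framed curve graphs have?
\end{question}

\subsection{The geometry of framed curve graphs}
A curve is \emph{admissible} if it is nonseparating and has winding number $0$. Admissible curves span a subgraph $\Cadm(S,\phi)$ of the curve graph. Theorem A of \cite{CR} says that for $g\ge3$ this graph is hierarchically hyperbolic and not Gromov hyperbolic. We answer Question \ref{q} throughout that range.

\begin{maintheorem}\label{A}
For every framing $\phi$ of a surface $S=S_{g,n}$ with $g\ge3$, the hierarchically hyperbolic space $\Cadm(S,\phi)$ is thick of order exactly $2$. In particular, it is not relatively hyperbolic.
\end{maintheorem}

Now let $\cH$ be a non-hyperelliptic stratum component, and let $\cH_\phi$ be the set of marked differentials in $\cH$ that induce a given framing $\phi$. For $g\ge5$ this is a connected component of the preimage of $\cH$ in Teichm\"uller space \cite{CS}. The vertices of the graph $\CH$ are the multicurves that can be pinched in the closure of $\cH_\phi$ in augmented Teichm\"uller space. Its edges are inclusions.

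\begin{maintheorem}\label{B}
Let $\cH$ be a non-hyperelliptic component of a stratum of abelian differentials of genus $g\ge3$ with $n$ zeros. The hierarchically hyperbolic space $\CH$ is
\begin{enumerate}
\item thick of order exactly $2$, if $n=1$;
\item not Gromov hyperbolic, but hyperbolic relative to subsets quasi-isometric to products of two curve graphs, if $n=2$;
\item Gromov hyperbolic and of infinite diameter, if $n\ge3$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Part (3) contradicts the assertion in \cite[Theorem B]{CR} that $\CH$ is never Gromov hyperbolic. The last paragraph of that proof cuts $S$ into planar pieces $W^\pm$, with all punctures in $W^-$, and claims that every vertex meets $W^+$. If $n\ge2$, however, $W^-$ contains a curve enclosing two punctures. This curve is a vertex, because two zeros can collide (Lemma \ref{collide}). The hierarchical hyperbolicity proved in \cite{CR} is unaffected.
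\end{remark}

The closest earlier work is that of Russell and Vokes \cite{RV1,RV2}, who sort $\Mod(S)$-invariant graphs of multicurves into four classes: hyperbolic, relatively hyperbolic, thick of order 1, and thick of order \emph{at most} 2. Theorem \ref{B} follows the pattern found for the separating curve graph in \cite{Vok,Rus,RV1}. Their classification does not apply to our graphs, which are not $\Mod(S)$-invariant, and it leaves the order in the last class undetermined. Our lower bound also determines it for the separating curve graph of $S_{g,1}$ (Remark \ref{sep}).

\begin{remark}
In order $0$ we require \emph{all} asymptotic cones to be free of cut points, that is, we use uniformly wide spaces (Definition \ref{thick}; compare \cite{BD}). The original definition \cite{BDM} asks this for only one sequence of scales. Our upper bounds, and the failure of relative hyperbolicity, hold under both conventions. The lower bound is proved only under ours. Like \cite{CR}, we do not treat genus 2.
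\end{remark}

Calderon and Russell also ask whether $\FMod(S,\phi)$ is distorted in $\Mod(S)$ \cite[Question 1.6]{CR}. The mapping classes used to prove Theorem \ref{A} show that it is.

\begin{maintheorem}\label{C}
Let $g\ge5$, and let $\phi$ be a framing for which $\FMod(S,\phi)$ is finitely generated, for instance one induced by an abelian differential \cite{CS}. Then $\FMod(S,\phi)$ is at least exponentially distorted in $\Mod(S)$.
\end{maintheorem}

We do not prove a matching upper bound on the distortion.

\subsection{Outline of proof and paper}
Section \ref{s:back} collects background. Section \ref{s:model} gives a short criterion for a graph to be quasi-isometric to its Vokes model. It reproves the two quasi-isometries with models found in \cite{CR}, and it extends hierarchical hyperbolicity to $r$-spin structures. In Section \ref{s:split} we show that product regions come from splittings of $S$ into two planar halves. Filling in the punctures attaches to each product region a splitting of the closed surface, which we call its \emph{label}.

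Section \ref{s:upper} proves the upper bound on the order. Following the idea of Russell and Vokes, we chain product regions by moving a puncture. The new difficulty is that this changes winding numbers and can destroy the product regions. We deal with it by first making the winding numbers large, using two commuting bounding pair maps. Section \ref{s:lower} proves the lower bound, by showing that a uniformly wide network can only ever see one label. Theorems \ref{B} and \ref{C} are proved in Sections \ref{s:strata} and \ref{s:dist}.

\section{Framings, model graphs, and thickness}\label{s:back}

Throughout, $S=S_{g,n}$ has genus $g\ge3$, the group $\Mod(S)$ fixes each puncture, and $\bS$ is the closed surface obtained by filling in the punctures. Curves are essential and non-peripheral. Subsurfaces are essential and connected, and $\xi$ denotes complexity. A multicurve \emph{cuts} a subsurface if it cannot be isotoped off it. A \emph{handle} is a subsurface of genus 1 with one boundary curve and no punctures. A subsurface is \emph{coplanar} if every component of its complement has genus $0$.

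We use the following version of the Humphries generators; see \cite[\S4.4.4]{FM} and \cite[Theorem 2.1]{RV2}.

\begin{lemma}\label{gens}
$\Mod(S)$ is generated by the Dehn twists about a chain $x_1,\dots,x_{2g-1}$, a curve meeting only $x_3$, and disjoint curves $b_0,\dots,b_n$ meeting only $x_1$. Here $b_{j-1}\cup b_j$ bounds an annulus whose only puncture is the $j$th one, and $x_1$ is the only generating curve that cuts this annulus.
\end{lemma}

\subsection{Framings}
We identify a framing with its winding number function on oriented simple closed curves. It satisfies two identities \cite{HJ}. \emph{Twist-linearity} says that $\phi(T_a b)=\phi(b)+\langle b,a\rangle\phi(a)$. \emph{Homological coherence} says that the winding numbers of the boundary curves and peripheral loops of a subsurface $U$, oriented with $U$ on the left, sum to $\chi(U)$. By twist-linearity and the Euclidean algorithm, every handle contains an admissible curve.

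The \emph{order} of a puncture $p$ with peripheral loop $\Delta_p$ is $k_p=-1-\phi(\Delta_p)$. The orders sum to $2g-2$. The framings with the same orders as $\phi$ form an affine space over $H^1(\bS;\ZZ)$, on which $\Mod(S)$ acts by $f^*\psi=\psi\circ f$. If $f$ acts trivially on $H_1(\bS)$, then $f^*$ is the translation by a class $\tau(f)$.

For a subsurface $Q$ bounded by two nonseparating curves $b,b'$, put $t_Q=T_bT_{b'}^{-1}$. The two identities give
\begin{equation}\label{bp}
\tau(t_Q)=\begin{cases}\pm2\langle\,\cdot\,,b\rangle&\text{if $Q$ has genus 1 and no punctures,}\\ \pm k_p\langle\,\cdot\,,b\rangle&\text{if $Q$ is an annulus with the single puncture $p$.}\end{cases}
\end{equation}

\subsection{Model graphs}
A \emph{witness} for a graph of multicurves is a subsurface with $\xi\ge1$ that is cut by every vertex. A nonempty set $\fS$ of subsurfaces with $\xi\ge1$ is \emph{valid} if it is closed under enlargement. The witnesses of a graph form a valid set.

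The vertices of the \emph{model graph} $\cK_\fS$ are the multicurves that cut every member of $\fS$. Two vertices are adjacent if they differ by adding one curve, or by replacing one curve with a neighbor in the curve graph of the component of the complement of the other curves that contains it. Every pants decomposition is a vertex, and the inclusion of the pants graph is 1-Lipschitz. We write $\pi_W$ for projection to the curve graph $\sC(W)$, and $d_W$ for the distance between projections.

\begin{theorem}\label{vokes}
Let $\fS$ be valid. Then $\cK_\fS$ is hierarchically hyperbolic with respect to the maps $\pi_W$, $W\in\fS$, with constants depending only on $S$ \cite[\S3]{Vok}. In particular, the following hold.
\begin{enumerate}
\item[(a)] For every large threshold $K$, the distance between $x$ and $y$ in $\cK_\fS$ is comparable to the sum of those $d_W(x,y)$, $W\in\fS$, that are at least $K$. The additive and multiplicative errors depend only on $S$ and $K$ \cite[Theorem 4.5]{BHS2}.
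\item[(b)] If no two members of $\fS$ are disjoint, then $\cK_\fS$ is Gromov hyperbolic \cite[Corollary 1.5]{Vok}.
\item[(c)] If $\fS$ contains disjoint members, and any two disjoint members $U,V$ satisfy $V=S\setminus U$, then $\cK_\fS$ is hyperbolic relative to subsets quasi-isometric to the products $\sC(U)\times\sC(V)$ \cite[Theorems 1.1 and 4.3]{Rus}.
\end{enumerate}
\end{theorem}

Vokes states her theorem for $\Mod(S)$-invariant $\fS$, but her proof does not use invariance, as is observed in \cite[\S3]{CR}. In (c), Russell's hypothesis of isolated orthogonality is satisfied by the unions $U\sqcup V$. Indeed, a member of $\fS$ contained in $U$ is disjoint from $V$, so it equals $U$.

The bounded geodesic image theorem \cite{MM2} and Behrstock's inequality \cite{Beh} combine into the following statement.

\begin{lemma}\label{bgi}
There is $E=E(S)$ with the following property. Suppose that $\partial U$ cuts $V$, that the multicurves $x,y$ cut both $U$ and $V$, and that $d_U(x,y)\ge E$. Then $\pi_V(\partial U)$ is within $E$ of any geodesic from $\pi_V(x)$ to $\pi_V(y)$.
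\end{lemma}

\subsection{Thickness}
\begin{definition}\label{thick}
A family of metric spaces is \emph{uniformly wide}, or \emph{uniformly thick of order $0$}, if it satisfies two conditions. First, for some $L$, each point of each member is within $L$ of a bi-infinite $(L,L)$-quasi-geodesic in that member. Second, every ultralimit $\lim_\omega(B_i,o_i,d/s_i)$ of members, with $s_i\to\infty$, is connected and has no cut point.

A \emph{$C$-network} in a metric space is a family of subsets whose $C$-neighborhoods cover the space, such that any two of the subsets are joined by a finite sequence in the family in which consecutive terms have $C$-neighborhoods with unbounded intersection.

A family is \emph{uniformly thick of order at most $k+1$} if, for some $C$, each member has a $C$-network, and the subsets in all these networks, with their restricted metrics, form a family that is uniformly thick of order at most $k$. A single space is regarded as a family with one member.
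\end{definition}

The order is a quasi-isometry invariant, and thick spaces are not relatively hyperbolic \cite[\S7]{BDM}.

\section{Recognizing the model}\label{s:model}

For a subsurface $Y$, let $\Gamma_Y$ be the group generated by the twists about curves disjoint from $Y$, including those of $\partial Y$. Let $\Gamma_Y^2$ be the subgroup generated by all squares. It has finite index, since $\Gamma_Y$ is finitely generated.

\begin{proposition}\label{model}
Let $\cX$ be a graph whose vertices are multicurves, with an edge whenever the intersection number is $0$. Let $\fS$ be its set of witnesses. Suppose that
\begin{enumerate}
\item[(i)] every handle contains a curve that is a vertex;
\item[(ii)] every vertex is disjoint from some handle;
\item[(iii)] for every coplanar $Y\notin\fS$ with $\xi(Y)\ge1$, there is a vertex $v$ disjoint from $Y$ whose $\Gamma_Y^2$-orbit consists of vertices.
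\end{enumerate}
Then $\cX$ is connected, every witness is coplanar, and the inclusion $\cX\to\cK_\fS$ is a quasi-isometry.
\end{proposition}

As in \cite[\S4]{CR}, the proof passes through a $\Mod(S)$-invariant graph, where change of coordinates is available.

\begin{proof}
Witnesses are coplanar by (i). Let $\cJ$ be the graph of handles, with edges for disjointness. The handles filled by $b_0\cup x_1$ and by $x_{2g-2}\cup x_{2g-1}$ are disjoint, and each generator in Lemma \ref{gens} fixes one of them. Since $\Mod(S)$ is transitive on handles, $\cJ$ is connected (this is Putman's trick \cite{Put}).

Let $\Pi(J)$ be the set of vertices of $\cX$ disjoint from the handle $J$. By (i) it is nonempty, and all its elements are adjacent to a vertex inside $J$. That vertex lies in $\Pi(J')$ for every $J'$ disjoint from $J$. So $\Pi$ is coarsely Lipschitz, and $\cX$ is connected by (ii).

For a pants decomposition $P$, let $\cJ_m(P)$ be the set of handles with $i(\partial J,P)\le m$. This is a finite union of orbits of the group generated by the twists about the curves of $P$. These twists commute and each of them fixes a handle, so the orbits are bounded in $\cJ$. There are finitely many $P$ up to $\Mod(S)$. Hence the diameter of $\cJ_m(P)$ is bounded in terms of $m$, and we can fix $m_1$ so that $\cJ_{m_1}(P)$ is never empty. Put $F(P)=\Pi(\cJ_{m_1}(P))$. This set has uniformly bounded diameter, and has three further properties.

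(1) \emph{If $P,P'$ are adjacent in the pants graph, then $F(P)$ and $F(P')$ are uniformly close.} There are finitely many such pairs up to $\Mod(S)$, so $\cJ_{m_1}(P)$ and $\cJ_{m_1}(P')$ are uniformly close.

(2) \emph{If $v$ is a vertex of $\cX$ with $i(v,P)\le m$, then the distance from $v$ to $F(P)$ is bounded in terms of $m$.} The pairs $(v,P)$ have finitely many topological types. So by (ii), $v$ is disjoint from a handle in $\cJ_{m'}(P)$, where $m'$ depends only on $m$.

(3) \emph{If $Y\notin\fS$, and $P,P'$ contain $\partial Y$ and agree outside $Y$, then $F(P)$ and $F(P')$ are uniformly close.} We may assume $\xi(Y)\ge1$. The pairs $(Y,P)$ have finitely many topological types. If $Y$ is not coplanar, its complement therefore contains a handle with uniformly bounded intersection with $P$, and hence with $P'$, and we are done. Suppose $Y$ is coplanar. The multicurves disjoint from $Y$ form finitely many $\Gamma_Y^2$-orbits, so each orbit has an element with uniformly bounded intersection with $P$, and hence with $P'$. By (iii), one of these elements is a vertex. Apply (2).

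For a vertex $\mu$ of $\cK_\fS$, let $F(\mu)$ be the union of the sets $F(P)$ with $P\supseteq\mu$. Applying (3) to each component of $S\setminus\mu$ in turn shows that $F(\mu)$ is uniformly bounded. Adjacent vertices of $\cK_\fS$ extend to equal or adjacent pants decompositions, so $F$ is coarsely Lipschitz by (1). The inclusion is Lipschitz as well, since adjacent vertices $v,v'$ of $\cX$ are joined through $v\cup v'$.

By (2), $F(v)$ is uniformly close to $v$ for every vertex $v$ of $\cX$. Conversely, let $\mu\subseteq P$, $J\in\cJ_{m_1}(P)$ and $v\in\Pi(J)$. By (i), $\partial J$ is a vertex of $\cK_\fS$. It is uniformly close to $v$, and it extends to a pants decomposition uniformly close to $P$. So $F(\mu)$ is uniformly close to $\mu$ in $\cK_\fS$, and $F$ is a quasi-inverse of the inclusion.
\end{proof}

\begin{lemma}\label{translate}
Let $Y$ be coplanar, and let $\Lambda_Y\subset H^1(\bS;\ZZ)$ be generated by the classes $\langle\,\cdot\,,b\rangle$ with $b\subset\partial Y$. Then $\Gamma_Y$ preserves the winding number of every curve disjoint from $Y$, and acts on $\phi+\Lambda_Y$ by translations.
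\end{lemma}

\begin{proof}
A curve disjoint from $Y$ is homologous in $\bS$ to a signed sum of curves of $\partial Y$. Any two such curves therefore have algebraic intersection number $0$. Both claims now follow from twist-linearity.
\end{proof}

\begin{corollary}\label{admmodel}
$\Cadm(S,\phi)$ satisfies the hypotheses of Proposition \ref{model}.
\end{corollary}

Indeed, (i) and (ii) are clear, and Lemma \ref{translate} gives (iii). Only twist-linearity has been used, so the argument works with winding numbers in $\ZZ/r$. Thus the admissible curve graph of any $r$-spin structure on $S_{g,n}$, with $g\ge3$ and $n\ge0$, is also hierarchically hyperbolic.

\section{Splits and their labels}\label{s:split}

A \emph{split} of $S$ or of $\bS$ is a multicurve $\alpha=a_0\cup\dots\cup a_g$ whose complement consists of two subsurfaces of genus $0$, its \emph{sides}, with every $a_i$ adjacent to both. We orient all the $a_i$ with the same side on their left. A \emph{label} is a split of $\bS$.

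\begin{lemma}\label{label}
Let $\fS$ be a valid set of coplanar subsurfaces. Let $\fP$ be the set of its members that are disjoint from some other member.
\begin{enumerate}
\item Every $W\in\fP$ has genus $0$. All but one of the components of $S\setminus W$ are punctured disks, and the boundary of the remaining one is a split of $S$. Its image in $\bS$ is a label $\lambda(W)$.
\item If $W\in\fP$, and $V\in\fS$ is disjoint from $W$ or contained in $W$, then $V\in\fP$ and $\lambda(V)=\lambda(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\in\fS$ be disjoint from $W$, and let $Z$ be the component of $S\setminus W$ containing $V$. Then $Z$ is planar. The connected subsurface $S\setminus Z$ is disjoint from $V$, so it is planar too. Hence every other component of $S\setminus W$ has a single boundary curve, and $\partial Z$ has $g+1$ components. This proves (1).

Let $\overline W$ be the image of $S\setminus Z$ in $\bS$, and define $\overline V$ similarly. Then $\overline V$ is an essential subsurface of the planar surface $\bS\setminus\overline W$, and both have Euler characteristic $1-g$. They therefore differ by collars, and $\lambda(V)=\lambda(W)$. A member of $\fS$ contained in $W$ is also disjoint from $V$, so it has the same label.
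\end{proof}

Now fix a framing $\phi$. A split $\alpha$ of $S$ is \emph{$R$-generic} if $|\sum_{i\in I}\phi(a_i)|>R$ for every nonempty proper subset $I\subset\{0,\dots,g\}$.

\begin{lemma}\label{generic}
For every $N$ there is $R$ such that every nonseparating curve $c$ disjoint from an $R$-generic split has $|\phi(c)|>N$.
\end{lemma}

\begin{proof}
This is clear if $c$ belongs to the split. Otherwise $c$ divides one side into two pieces, and each piece contains a curve of the split because $c$ is nonseparating. Homological coherence for one piece shows that $|\phi(c)|$ differs from some $|\sum_{i\in I}\phi(a_i)|$ by at most $g+\sum_p|k_p|$.
\end{proof}

Fix a puncture $p$ with $k_p\ne0$. Let $Q_0$ be the annulus of Lemma \ref{gens} that contains $p$, and let $Q_1$ be a regular neighborhood of $x_{2g-3}\cup x_{2g-2}\cup x_{2g-1}$. Put $t_0=t_{Q_0}$ and $t_1=t_{Q_1}$. Since $g\ge3$, the subsurface $Q_1$ is disjoint from $Q_0$ and from $x_1$. So \emph{$t_0$ and $t_1$ commute, and each generator in Lemma \ref{gens} commutes with at least one of them.}

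\begin{lemma}\label{escape}
There is a split $\alpha$, with any prescribed distribution of the punctures between its sides, that has the following property. For every $f\in\Mod(S)$ and every $R$, the split $ft_0^Mt_1^N\alpha$ is $R$-generic for all but finitely many pairs $M,N\ge0$.
\end{lemma}

\begin{proof}
A curve of $\partial Q_0$ and a curve of $\partial Q_1$ are disjoint and have nonseparating union, so they extend to a geometric symplectic basis. By \eqref{bp}, there is a basis $u_1,\dots,u_g$ of a Lagrangian summand of $H_1(\bS;\ZZ)$ such that $\tau(t_0)$ is positive on $u_1$, $\tau(t_1)$ is positive on $u_2$, and each vanishes on the other basis vectors. The classes
\[u_1+u_2,\qquad u_1+2u_2,\qquad u_1+u_2+u_j\quad(3\le j\le g)\]
form another basis. As $\Mod(S)\to\operatorname{Sp}(2g,\ZZ)$ is onto, they are represented by disjoint curves $a_1,\dots,a_g$ with connected planar complement. In that complement, choose a curve $a_0$ separating the left copies of the $a_i$ from the right copies and dividing the punctures as prescribed. This gives a split $\alpha$.

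Since $\sum_{i=0}^g[a_i]=0$ in $H_1(\bS)$, for nonempty proper $I$ the class $c_I=\sum_{i\in I}[a_i]$ is, up to sign, a nonempty sum of some of $[a_1],\dots,[a_g]$. So $\tau(t_0)(c_I)$ and $\tau(t_1)(c_I)$ are nonzero integers of the same sign. The lemma follows from
\[\sum_{i\in I}\phi(ft_0^Mt_1^Na_i)=\sum_{i\in I}\phi(fa_i)+M\,\tau(t_0)(c_I)+N\,\tau(t_1)(c_I).\qedhere\]
\end{proof}

\section{The order is at most two}\label{s:upper}

\begin{proposition}\label{upper}
Let $\phi$ be a framing and $\fS$ a valid set. Suppose that, for some $R_0$, both sides of every $R_0$-generic split belong to $\fS$. Then $\cK=\cK_\fS$ is thick of order at most $2$.
\end{proposition}

\begin{proof}
Call a split \emph{good} if both its sides belong to $\fS$. For a multicurve $\beta$, let $\cP(\beta)$ be the set of vertices of $\cK$ containing $\beta$.

\medskip\noindent\textbf{Pieces of order 0.}
Let $\beta$ be a good split with sides $U,V$. Let $\cK_U$ be the model graph on $U$ for the members of $\fS$ contained in $U$, and define $\cK_V$ similarly. Every member of $\fS$ not contained in a side is cut by $\beta$, so $\cP(\beta)$ has uniformly bounded projection to it. By the distance formula, $\cP(\beta)$ is uniformly quasi-isometric to $\cK_U\times\cK_V$.

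Every vertex of $\cK_U$ is uniformly close to a uniform bi-infinite quasi-geodesic. One can take the orbit of a pants decomposition under a suitable conjugate of a fixed pseudo-Anosov map of $U$, since this orbit is already a quasi-geodesic in $\sC(U)$ \cite{MM1}. The same holds for $V$. The ultralimits of the sets $\cP(\beta)$ are thus bi-Lipschitz to products of two unbounded geodesic spaces, and these sets form a uniformly wide family.

\medskip\noindent\textbf{Pieces of order 1.}
A \emph{slide} replaces a curve $a$ of a split $\beta$ by a curve $a'$ disjoint from $\beta$, such that $a\cup a'$ bounds an annulus whose only puncture is $p$. The result $\beta'$ is again a split, and $\phi(a')=\phi(a)\pm k_p$. If $\beta$ is good, then $\cP(\beta)\cap\cP(\beta')=\cP(\beta\cup a')$ is unbounded, because it projects onto the curve graph of the side of $\beta$ not containing $p$.

For good $\beta$, let $X(\beta)$ be the union of the sets $\cP(\beta')$, where $\beta'$ is obtained from $\beta$ by a sequence of slides through good splits. These sets form a $0$-network in $X(\beta)$. So the family of all $X(\beta)$ is uniformly thick of order at most 1.

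\medskip\noindent\textbf{Linking two pieces.}
Let $\alpha$ be a split given by Lemma \ref{escape}, and extend it to a pants decomposition $P_0$. Let $\Sigma$ consist of the generators in Lemma \ref{gens}, the elements $t_0,t_1$, their inverses, and the identity.

Let $G_p\lhd\Mod(S)$ be the group of point-pushes of $p$. It acts on framings by translations, so $[G_p,G_p]$ acts trivially on them. Being an infinite normal subgroup of $\Mod(S)$, the group $[G_p,G_p]$ contains a pseudo-Anosov element $\gamma$ \cite{Iva}. Pushing $p$ around a loop changes $\alpha$ by one slide for each time the loop crosses $\alpha$ (compare \cite{KLS}). Hence there is $\ell$ such that, for every $s\in\Sigma$, the split $s\gamma s^{-1}\alpha$ is obtained from $\alpha$ by at most $\ell$ slides.

Call $f\in\Mod(S)$ \emph{deep} if $f\alpha$ is $(R_0+\ell|k_p|)$-generic. In that case every split within $\ell$ slides of $f\alpha$ is good. Let $f$ be deep and $s\in\Sigma$. Since $s\gamma s^{-1}$ acts trivially on framings, every $fs\gamma^js^{-1}$ is deep. The splits $fs\gamma^js^{-1}\alpha$ for consecutive $j$ differ by at most $\ell$ slides, so
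\[fs\gamma^js^{-1}P_0\in X(f\alpha)\qquad\text{for all }j\ge0.\]
If $fs$ is also deep, the same statement for $fs$ and the identity gives $fs\gamma^jP_0\in X(fs\alpha)$. These two points are within a constant $C_1$ of each other, namely the largest distance in the pants graph from $P_0$ to $s^{-1}P_0$ for $s\in\Sigma$. As $j$ varies they form an unbounded set, because $\gamma$ is pseudo-Anosov and $S\in\fS$. We have shown:
\begin{equation}\label{link}
\text{if $f$ and $fs$ are deep, then $N_{C_1}(X(f\alpha))\cap N_{C_1}(X(fs\alpha))$ is unbounded.}
\end{equation}

\medskip\noindent\textbf{The network.}
Consider the subgraph of the Cayley graph of $(\Mod(S),\Sigma)$ spanned by the deep elements. By Lemma \ref{escape}, for each $f$ the elements $ft_0^Mt_1^N$ with $M,N\ge0$ and $M+N$ large are deep. They all lie in one component $\Omega_f$ of this subgraph. Each $s\in\Sigma$ commutes with some $t_i$, and then $fst_i^N=ft_i^Ns$ is adjacent to $ft_i^N$. So $\Omega_{fs}=\Omega_f$, and all the components $\Omega_f$ are equal to a single one, $\Omega$.

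By \eqref{link}, any two of the sets $X(f\alpha)$ with $f\in\Omega$ are joined by a chain as in Definition \ref{thick}. It remains to see that these sets coarsely cover $\cK$. Every vertex of $\cK$ is uniformly close to $fP_0$ for some $f\in\Mod(S)$. The element $t_0$ fixes a pants decomposition, so $ft_0^NP_0$ is within a distance of $fP_0$ that is independent of $f$ and $N$. For large $N$ we have $ft_0^N\in\Omega$ and $ft_0^NP_0\in X(ft_0^N\alpha)$.
\end{proof}

\section{The order is at least two}\label{s:lower}

\begin{proposition}\label{lower}
Let $\fS$ be a valid set of coplanar subsurfaces that contains every subsurface of genus $g$. Then $\cK=\cK_\fS$ is not thick of order at most $1$.
\end{proposition}

For a label $\lambda$, remove from $\fS$ the members of $\fP$ with label $\lambda$. By Lemma \ref{label}, what remains is a valid set $\fS^\lambda$. Its model graph $\cK^\lambda$ contains $\cK$; it is an instance of the factored spaces of \cite{BHS1}. Write $d$ and $d^\lambda$ for the two metrics, so that $d^\lambda\le d$. If $\lambda\ne\lambda'$, then $\fS=\fS^\lambda\cup\fS^{\lambda'}$. The distance formula therefore gives a constant $A\ge1$ such that, for all vertices $x,y$ of $\cK$,
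\begin{gather}
d(x,y)\le A\bigl(d^\lambda(x,y)+d^{\lambda'}(x,y)\bigr)+A\quad\text{whenever }\lambda\ne\lambda',\label{two}\\
d(x,y)\le A\,d^\lambda(x,y)+A\quad\text{unless $d_W(x,y)\ge E$ for some $W\in\fP$ with label $\lambda$.}\label{one}
\end{gather}

\subsection{Labels in an asymptotic cone}
Let $M=\lim_\omega(\cK,o_i,d/s_i)$, where $s_i\to\infty$. We use the following standard structure \cite[Theorems 4.4 and 7.3]{BHS2}, \cite{Bow}. There is a coarse median map $\med$ on $\cK$ such that each $\pi_W(\med(x,y,z))$ is uniformly close to a center of the triangle $\pi_W(x),\pi_W(y),\pi_W(z)$. It makes $M$ a median algebra with Lipschitz median. The intervals $[x,y]=\{z:\med(x,y,z)=z\}$ satisfy
\[[o,z]\cap[o,z']=[o,\med(o,z,z')].\]
Limits of hierarchy paths join any two distinct points of $M$ by an injective path $\sigma$ with $\sigma(t)\in[\sigma(t'),\sigma(t'')]$ whenever $t'\le t\le t''$.

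In this subsection a \emph{label} means a sequence $\lambda=(\lambda_i)$ of labels, up to $\omega$-almost everywhere equality. It defines a pseudometric $d^\lambda=\lim_\omega d^{\lambda_i}/s_i\le d$ on $M$. A pair of distinct points $x,y$ \emph{has label $\lambda$} if $d^\lambda(x,y)=0$.

\begin{lemma}\label{rules}
\begin{enumerate}
\item A pair has at most one label.
\item If $d^\lambda(x,y)=0$, then $d^\lambda$ vanishes on $[x,y]$.
\item Let $u,v\in[o,z]$, and suppose that $w=\med(o,u,v)$ is neither $u$ nor $v$. Then $(w,u)$ and $(w,v)$ have a common label.
\item Let $u,v\in[o,z]$. If $d^\lambda(o,u)=0$ and $u\notin[o,v]$, then $d^\lambda(o,v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{two}. For (2), represent $u\in[x,y]$ by the points $u_i'=\med(x_i,y_i,u_i)$. Then $d_W(x_i,u_i')\le d_W(x_i,y_i)+O(1)$ for every $W\in\fS$, and the distance formula in $\cK^{\lambda_i}$ applies.

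For (3), choose representatives in the same way, so that $\pi_W(u_i)$ and $\pi_W(v_i)$ are uniformly close to a geodesic from $\pi_W(o_i)$ to $\pi_W(z_i)$ for every $W$. Put $w_i=\med(o_i,u_i,v_i)$ and $q_i=\med(z_i,u_i,v_i)$. In each $\sC(W)$, one of $u_i,v_i$ projects uniformly close to $w_i$ and the other uniformly close to $q_i$.

Fix a threshold $K$ that is large compared with these constants and with $E$. Suppose that $d_U(w_i,u_i)\ge K$ and $d_V(w_i,v_i)\ge K$. Writing $\approx$ for uniformly close projections, we have
\[w_i\approx v_i,\quad q_i\approx u_i\ \text{ in }\sC(U),\qquad\qquad w_i\approx u_i,\quad q_i\approx v_i\ \text{ in }\sC(V).\]
In particular $U\ne V$. We claim that $U$ and $V$ are disjoint. If not, by symmetry we may assume that $\partial U$ cuts $V$. Both pairs $(w_i,u_i)$ and $(v_i,q_i)$ are far apart in $\sC(U)$ and close in $\sC(V)$. By Lemma \ref{bgi}, $\pi_V(\partial U)$ is then uniformly close to both $\pi_V(w_i)$ and $\pi_V(v_i)$. This contradicts the choice of $K$.

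Since $w\ne u$ and $w\ne v$, subsurfaces $U$ and $V$ of both kinds exist for almost every $i$. By the claim and Lemma \ref{label}, all of them lie in $\fP$ and have the same label $\lambda_i$. The distance formula now bounds $d^{\lambda_i}(w_i,u_i)$ and $d^{\lambda_i}(w_i,v_i)$ uniformly. This proves (3).

For (4), let $w=\med(o,u,v)$, which is not $u$. By (2), $d^\lambda(o,w)=0$ and $(w,u)$ has label $\lambda$. Either $w=v$, or $(w,v)$ has label $\lambda$ by (3) and (1).
\end{proof}

The next lemma is in the spirit of the description of cut points in asymptotic cones of mapping class groups in \cite{Beh,BKMM}.

\begin{lemma}\label{cone}
Let $Z\subset M$ be connected and without cut points. Then $d^\lambda$ vanishes on $Z$ for some label $\lambda$.
\end{lemma}

\begin{proof}
Fix $o\in M$. Say that $z\ne o$ \emph{starts with $\lambda$} if $(o,u)$ has label $\lambda$ for some $u\in[o,z]\setminus\{o\}$. By Lemma \ref{rules}(4), a point $v\in[o,z]\setminus\{o\}$ starts with $\lambda$ if and only if $z$ does.

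Write $z\sim z'$ if $\med(o,z,z')\ne o$. Related points start with the same labels, and by continuity $z\sim z'$ for all $z'$ near $z\ne o$. Moreover, $\sim$ is transitive on the points that start with no label. Indeed, suppose $z\sim z'\sim z''$, and put $u=\med(o,z,z')$ and $v=\med(o,z',z'')$. If $z'$ starts with no label, Lemma \ref{rules}(3) gives $\med(o,u,v)\ne o$. This point lies in $[o,z]\cap[o,z'']$, so $z\sim z''$.

It follows that two kinds of sets are open and closed in $M\setminus\{o\}$: the set of points starting with a given label, and each $\sim$-class of points starting with no label.

Now let $x,y\in Z$ be distinct, and let $\sigma\colon[0,1]\to M$ be a path from $x$ to $y$ as above. Take $o=\sigma(t)$ with $0<t<1$. The set $Z\setminus\{o\}$ is connected, whether or not $o\in Z$, but $x\not\sim y$. Hence $x$ and $y$ start with a common label $\lambda_t$. Let $u^-\in[o,x]$ and $u^+\in[o,y]$ be points showing this. For $t'$ near $t$, the interval $[o,\sigma(t')]$ is too small to contain $u^\pm$. So $d^{\lambda_t}(o,\sigma(t'))=0$ by Lemma \ref{rules}(4). By Lemma \ref{rules}(1), $\lambda_t$ is locally constant in $t$, hence constant. By continuity, the pair $(x,y)$ has this label.

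Finally, let $y,z\in Z\setminus\{x\}$ and $w=\med(x,y,z)$. We use parts (1) and (2) of Lemma \ref{rules}. If $w\ne x$, then $(x,y)$ and $(x,z)$ both have the label of $(x,w)$. If $w=x$, they both have the label of $(y,z)$. So the label of $(x,y)$ does not depend on $y$.
\end{proof}

\subsection{A wide network has only one label}

\begin{proof}[Proof of Proposition \ref{lower}]
Suppose that $\mathcal B$ is a uniformly wide $C$-network in $\cK$. Put $\varepsilon=1/(10A)$. There is $s_0>5A$ such that, for all $B\in\mathcal B$, $y\in B$ and $s\ge s_0$:
\begin{enumerate}
\item[(a)] some $y'\in B$ has $s/2\le d(y,y')\le s$;
\item[(b)] for some label $\lambda(B,y,s)=\lambda$, every $y'\in B$ with $d(y,y')\le s$ has $d^\lambda(y,y')\le\varepsilon s$.
\end{enumerate}
Part (a) comes from the uniform quasi-geodesics. If (b) failed for triples $(B_i,y_i,s_i)$ with $s_i\to\infty$, the subset $\lim_\omega(B_i,y_i,d/s_i)$ of the corresponding ultralimit of $\cK$ would contradict Lemma \ref{cone}.

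Suppose $s\le s'\le2s$ and $\lambda(B,y,s)\ne\lambda(B,y,s')$. Applying \eqref{two} to $y$ and a point $y'$ as in (a) gives $s/2\le3A\varepsilon s+A$, which is false. So the label does not depend on $s$. Calling it $\lambda(B,y)$, we have
\[d^{\lambda(B,y)}(y,z)\le\varepsilon\max\{d(y,z),s_0\}\qquad\text{for all }z\in B.\]

Next suppose that $N_C(B)\cap N_C(B')$ is unbounded, allowing $B=B'$, and let $y\in B$ and $y'\in B'$. For $z$ in this intersection, both $d^{\lambda(B,y)}(y,z)$ and $d^{\lambda(B',y')}(y,z)$ are at most $\varepsilon d(y,z)$ plus a constant independent of $z$. Letting $z$ go to infinity in \eqref{two} shows that $\lambda(B,y)=\lambda(B',y')$. Since $\mathcal B$ is a network, all these labels are equal to a single label $\lambda$.

Let $y\in B\in\mathcal B$, and choose $y'$ as in (a) with $s=s_0$. Then $d(y,y')>A\,d^\lambda(y,y')+A$. By \eqref{one}, there is $W\in\fP$ with label $\lambda$ and $d_W(y,y')\ge E$. By Lemma \ref{label}(2), $\partial W$ cuts every $V\in\fS^\lambda$, so it is a vertex of $\cK^\lambda$. For every such $V$, Lemma \ref{bgi} gives $d_V(y,\partial W)\le d_V(y,y')+O(1)$. By the distance formula, $d^\lambda(y,\partial W)$ is bounded independently of $B$ and $y$.

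Every subsurface of genus $g$ belongs to $\fS^\lambda$, so every vertex of $\cK^\lambda$ contains a curve that is essential in $\bS$. Adjacent vertices intersect at most twice. Filling in the punctures thus defines a coarsely Lipschitz map $\cK^\lambda\to\sC(\bS)$, and it sends $\partial W$ to $\lambda$. As $\mathcal B$ coarsely covers $\cK$, the image of all of $\cK$ lies within bounded distance of $\lambda$. This is impossible: every pants decomposition is a vertex of $\cK$, and $\sC(\bS)$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Corollary \ref{admmodel}, $\Cadm(S,\phi)$ is quasi-isometric to $\cK_\fS$, where $\fS$ is its set of witnesses, and all of these are coplanar. By Lemma \ref{generic}, both sides of a sufficiently generic split are witnesses, so Proposition \ref{upper} applies. The complement of a subsurface of genus $g$ consists of punctured disks and contains no admissible curve, so Proposition \ref{lower} applies too.
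\end{proof}

\begin{remark}\label{sep}
The separating curve graph of $S_{g,1}$, $g\ge3$, is quasi-isometric to $\cK_\fS$, where $\fS$ consists of all coplanar subsurfaces \cite{Vok}. Both propositions apply to this $\fS$. So this graph, known to be thick of order at most 2 \cite{RV1}, has order exactly 2 in the sense of Definition \ref{thick}.
\end{remark}

\section{The boundary of a marked stratum}\label{s:strata}

Fix $\cH$ and $\phi$ as in Theorem \ref{B}. The orders of the punctures are now the orders of the zeros, so they are positive.

\subsection{Divisorial multicurves}
We recall the terminology of \cite[\S5]{CR}. A \emph{2-level multicurve} is a multicurve whose complementary components can be divided into a top and a bottom so that each of its curves runs between the two, and has negative winding number when oriented with the top on its left. A vertex of $\CH$ is \emph{divisorial} if it is a single admissible curve or a 2-level multicurve. Let $\sE$ be the graph of divisorial multicurves, with an edge whenever the intersection number is $0$. The group $\FMod(S,\phi)$ preserves $\cH_\phi$, so it acts on $\sE$. We use three facts from \cite{CR}.
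\begin{enumerate}
\item[(S1)] Every admissible curve is divisorial \cite[Lemma 6.1]{CR}.
\item[(S2)] Each top component of a divisorial 2-level multicurve has positive genus. If it has genus 1, then all its nonseparating curves are admissible, because it carries a holomorphic differential \cite[Fact 5.8 and \S5.4]{CR}.
\item[(S3)] $\CH$ is quasi-isometric to $\sE$ \cite[Corollary 6.5]{CR}.
\end{enumerate}
For a top component of genus $h$, homological coherence says that the nonnegative numbers $-1-\phi(c)$, over its boundary curves and peripheral loops $c$, sum to $2h-2$. Hence
\begin{equation}\label{bound}
|\phi(c)|\le2g-1\quad\text{for every curve $c$ of a divisorial multicurve.}
\end{equation}

The next lemma gives a short proof of \cite[Theorem 6.8]{CR}.

\begin{lemma}\label{Emodel}
$\sE$ satisfies the hypotheses of Proposition \ref{model}.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) follow from (S1) and (S2). For (iii), let $Y$ be coplanar and disjoint from a vertex $v$. If some admissible curve is disjoint from $Y$, we are done by Lemma \ref{translate}. So suppose there is none. Then $v$ is a 2-level multicurve. A top component $U$ of $v$ contains an admissible curve, so $Y\subseteq U$.

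Let $b\subset\partial Y$ be nonseparating in $S$. It is not admissible, so by (S2) either it separates $U$ (possibly as a boundary-parallel curve), or $U$ has genus at least 2. In both cases $U\setminus b$ has a component of positive genus. Thus $b$ is one of the two boundary curves of an unpunctured subsurface $Q\subseteq U$ of genus 1. The map $t_Q$ fixes $v$, and $\tau(t_Q)=\pm2\langle\,\cdot\,,b\rangle$ by \eqref{bp}. Products of such maps realize every translation in $2\Lambda_Y$.

If $h\in\Gamma_Y^2$, then $h^*\phi-\phi\in2\Lambda_Y$ by Lemma \ref{translate}. So there is $f$ fixing $v$ with $(hf)^*\phi=f^*h^*\phi=\phi$. Therefore $hv=hfv$ is divisorial.
\end{proof}

\subsection{Colliding zeros}
Two framings of $S$ lie in the same $\Mod(S)$-orbit if and only if they have the same orders and, when all orders are even, the same parity (Arf invariant); see \cite{Kaw} and \cite[Theorem 2.5]{CR}. We also use the following parts of the Kontsevich--Zorich classification \cite{KZ}, for $g\ge3$.
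\begin{itemize}
\item Every choice of positive orders summing to $2g-2$, and of parity when it is defined, is realized by a differential. For $g\ge4$ it is realized in a non-hyperelliptic component.
\item A non-hyperelliptic component is determined by its orders and parity.
\item Hyperelliptic components occur only for the orders $(2g-2)$ and $(g-1,g-1)$. For $g=3$ they are the even components of those strata.
\end{itemize}

\begin{lemma}\label{collide}
Every curve $c$ that bounds a disk with exactly two punctures is divisorial.
\end{lemma}

\begin{proof}
Let $k_1,k_2$ be the orders of these punctures. With the disk on its right, $c$ has winding number $-1-k_1-k_2$, so it is a 2-level multicurve. Replacing the disk by a single puncture gives a framing $\phi'$ of $S_{g,n-1}$ with orders $k_1+k_2,k_3,\dots,k_n$. By the facts above, $\phi'$ is induced by a marked differential $\eta$. If $n=2$ and $g\ge4$, choose $\eta$ in a non-hyperelliptic component. It has a single zero, so its underlying Riemann surface is then not hyperelliptic.

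Break up the zero of order $k_1+k_2$ into two zeros of orders $k_1$ and $k_2$ at distance $\delta$. This is a surgery in a small disk \cite[\S4.2]{KZ}. We obtain marked differentials $\eta_\delta$ that converge in augmented Teichm\"uller space, as $\delta\to0$, to a surface in which exactly $c$ is pinched. They induce $\phi$, because a framing is determined by its orders and its values on a geometric symplectic basis, which can be chosen outside the disk.

So $\eta_\delta$ has the orders and parity of $\cH$, and it lies in $\cH_\phi$ unless it lies in a hyperelliptic component. That could only happen for $n=2$. It is excluded by parity if $g=3$, and for small $\delta$ by the choice of $\eta$ if $g\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By (S3) and Lemma \ref{Emodel}, $\CH$ is quasi-isometric to $\cK_\fS$, where $\fS$ is the set of witnesses for $\sE$. All witnesses are coplanar. The graph is unbounded because $S\in\fS$.

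Suppose first that a split has at most one puncture on each side. Every curve disjoint from it is nonseparating, since a separating one would bound a disk with at least two punctures inside one side. By Lemma \ref{generic} and \eqref{bound}, if the split is sufficiently generic then both its sides are witnesses.

If $n=1$, this verifies the hypothesis of Proposition \ref{upper}. The only subsurface of genus $g$ is $S$, so Proposition \ref{lower} also applies. This proves (1).

For general $n$, let $U$ and $V$ be disjoint witnesses. By Lemma \ref{collide}, no complementary component of a witness contains two punctures. By Lemma \ref{label}(1), $S\setminus U$ and $S\setminus V$ are then connected, and each contains at most one puncture. Every puncture lies in at least one of them, so $n\le2$. Thus for $n\ge3$ there are no disjoint witnesses, and Theorem \ref{vokes}(b) proves (3).

If $n=2$, then $U$ and $V$ must each contain one puncture. They have the same label, so the region between them consists of unpunctured annuli, and $V=S\setminus U$. Disjoint witnesses do exist, by Lemma \ref{escape} and the second paragraph of this proof. Theorem \ref{vokes}(c) gives the relative hyperbolicity in (2). The peripheral subsets are products of two unbounded graphs, so the graph is not Gromov hyperbolic.
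\end{proof}

\section{Distortion}\label{s:dist}

We construct a quasimorphism on $\FMod(S,\phi)$ that is exponentially large on some short elements of $\Mod(S)$. It is a version of Morita's function $d$; see \cite{Mor,Kos}. The idea of conjugating by a map that is hyperbolic on homology comes from Broaddus, Farb and Putman \cite{BFP}.

\begin{proof}[Proof of Theorem \ref{C}]
Put $\kappa(f)=(f^{-1})^*\phi-\phi\in H^1(\bS;\ZZ)$. Then $\kappa(fh)=\kappa(f)+f_*\kappa(h)$, and $\kappa$ vanishes exactly on $\FMod(S,\phi)$. Taking cup products gives a 2-cocycle $c(f,h)=\kappa(f)\cdot f_*\kappa(h)$ on $\Mod(S)$.

For $g\ge5$, the space $H^2(\Mod(S);\RR)$ is spanned by the signature class and the Euler classes of the punctures \cite{Har,KS}. All of these classes are bounded: the first is represented by Meyer's cocycle, and the others are Euler classes of actions on the circle (see \cite{Mor}). So there are a function $q\colon\Mod(S)\to\RR$ and a constant $D$ with
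\begin{equation}\label{qm}
|q(fh)-q(f)-q(h)-c(f,h)|\le D\qquad\text{for all }f,h\in\Mod(S).
\end{equation}
On $\FMod(S,\phi)$ the cocycle $c$ vanishes. Hence $|q(f)|$ is bounded there by a linear function of the word length of $f$ in $\FMod(S,\phi)$.

Let $b$ be a curve of $\partial Q_1$, let $x$ meet $b$ once, and put $h=T_bT_x^{-1}$. On the span of $[b]$ and $[x]$, the map $h$ acts by a matrix of trace 3, so $|\langle b,h^jb\rangle|$ grows exponentially in $j$. Put
\[t=t_1,\qquad r_j=h^jth^{-j},\qquad w_j=t\,r_j\,t^{-1}r_j^{-1}.\]
Both $t$ and $r_j$ act on framings by translations, so $w_j\in\FMod(S,\phi)$. Its word length in $\Mod(S)$ is $O(j)$. By \eqref{bp},
\[c(t,r_j)=-c(r_j,t)=\pm4\langle b,h^jb\rangle.\]
Apply \eqref{qm} three times to the identity $w_j\,(r_jt)=t\,r_j$, using $\kappa(w_j)=0$. This gives $|q(w_j)-2c(t,r_j)|\le3D$. So $|q(w_j)|$ grows exponentially, and the word length of $w_j$ in $\FMod(S,\phi)$ grows at least exponentially.
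\end{proof}

\end{document}
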